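\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=26mm]{geometry}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OC}{\mathbf{OC}}
\newcommand{\XX}{\mathcal X}
\newcommand{\pp}{\mathbf p}

\title[Few classes of elements of prime order]{Sylow Subgroups of Finite Groups with Few Conjugacy Classes of Elements of Prime Order}
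\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D20, 20D15, 20D45, 20E45}
\keywords{Involution, Sylow subgroup, derived length, rank, Brauer's Problem 33, Landau's theorem}

\begin{document}
\begin{abstract}
Brauer's Problem 33 concerns the Sylow $2$-subgroups of finite groups with one class of involutions. We prove a structure theorem for any number of classes and any prime. If the subgroups of order $p$ of a finite group fall into $k$ conjugacy classes, or just $k$ automorphism orbits, then a Sylow $p$-subgroup is an extension of a group of bounded derived length by a group of bounded rank. The bounds depend only on $k$. We deduce that the rank of a finite group is bounded in terms of its number of classes of elements of prime order. The proofs depend on the classification of finite simple groups.
\end{abstract}
\maketitle

\section{Introduction}

Problem 33 in Brauer's list of 1963 \cite{Brauer} asks which $2$-groups are Sylow subgroups of finite groups whose involutions are all conjugate. It is the first case of a general question. What does the number $k$ of classes of involutions, or of subgroups of order $p$, force upon a Sylow subgroup?

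The case $k=1$ has a long history. For $p$-groups whose automorphism group is transitive on the elements of order $p$, the work of Higman \cite{Higman}, Shult \cite{Shult}, Shaw \cite{Shaw}, Gross \cite{Gross} and others was completed by C.~H.~Li and Zhu \cite{LZhu}. Building on it, T.~Li and Zeng \cite{LZeng} solved Brauer's problem. Guo and Zhu \cite{GZ} have since studied groups whose involutions form one automorphism orbit. The classifications in \cite{LZhu,LZeng} rest on the list of transitive linear groups, and every $2$-group that they produce has class at most $2$ or bounded rank. Here the \emph{rank} of a group is the least $r$ such that all its subgroups are generated by $r$ elements.

For general $k$ one cannot expect a list, and neither the rank nor the derived length is bounded. The Sylow $2$-subgroups of $\SL_2(2^n)$ have rank $n$. The kernel of $\SL_2(\Z/2^n)\to\SL_2(\Z/4)$ has only seven involutions, and its derived length is about $\log_2n$. Our main theorem shows that, for every $k$ and $p$, a Sylow subgroup is built from one group of each kind.

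\begin{mainthm}\label{thm:A}
For every $k$ there is a constant $c$, depending only on $k$, with the following property. Let $p$ be a prime, and let $G$ be a finite group whose subgroups of order $p$ form at most $k$ orbits under $\Aut(G)$. Then:
\begin{enumerate}
\item a Sylow $p$-subgroup $P$ of $G$ has a characteristic subgroup $N$ of derived length at most $c$ such that $P/N$ has rank at most $c$;
\item $G$ has at most $c$ non-abelian composition factors of order divisible by $p$. Each of them has Sylow $p$-subgroups of rank at most $c$, or is of Lie type in characteristic $p$ and of Lie rank at most $c$.
\end{enumerate}
\end{mainthm}

The theorem applies in particular to groups with $k$ classes of involutions, and hence to groups with $k$ real irreducible characters. It appears to be new even when $G$ is a $p$-group. Already for three classes of involutions, derived length cannot be replaced by nilpotency class (Remark~\ref{rem:class}). We do not compute $c$.

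Landau showed that the order of a finite group is bounded in terms of its class number. H\'ethelyi and K\"ulshammer \cite{HK} proved that it suffices to count classes of elements of prime power order, and Anzanello and Spiga \cite{AS} showed that elements of prime order suffice for simple groups. For arbitrary groups, the congruence subgroups above show that elements of prime order bound neither the order nor the derived length. They do bound the rank.

\begin{mainthm}\label{thm:B}
The rank of a finite group is bounded in terms of the number of its conjugacy classes of elements of prime order.
\end{mainthm}

The proof of Theorem~\ref{thm:A} has two main steps. The first treats $p$-groups. As in Higman's work, we study the eigenvalues of a $p'$-automorphism on the associated Lie ring. The Larsen--Pink theorem \cite{LP} supplies automorphisms with eigenvalues of very large order. Such eigenvalues satisfy few multiplicative relations, so that a theorem of Khukhro \cite{Khukhro} on graded Lie rings applies. The second step excludes classical groups of large dimension. These have few orbits on their natural modules, but we show that every extension of a $p$-group by such a group has many classes of subgroups of order $p$. The use of a $p'$-element to lift elements of order $p$ there was suggested by the normalizer lemma of \cite{LZeng}.

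Section 2 collects facts on $p$-groups, and Section 3 deals with linear groups. Sections 4, 5 and 6 treat $p$-groups, groups whose generalized Fitting subgroup is a $p$-group, and components, respectively. Both theorems are proved in the last section.

\section{Preliminaries}

\subsection{Notation}

We follow \cite{Huppert} for finite groups and \cite{KL} for simple groups. \emph{Bounded} means bounded above in terms of the parameters $k$, $D$, $t$ or $\varepsilon$ of the statement at hand, independently of $p$. The letter $c$ denotes a bounded positive constant, which may change from line to line.

We write $(G,A)\in\OC_p(k)$ if $G\unlhd A$ and the subgroups of order $p$ of $G$ form at most $k$ classes under $A$. This property is inherited by $A$-invariant subgroups of $G$, and by the pair of quotients modulo $\mathrm O_{p'}(G)$. If $A_1\le A$, then $(G\cap A_1,A_1)\in\OC_p(k|A:A_1|)$.

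Let $\XX(t)$ be the class of $p$-groups having a normal subgroup of derived length at most $t$ with quotient of rank at most $t$. Put $\pp=p$ for odd $p$, and $\pp=4$ for $p=2$. A $p$-group is \emph{$p$-central} if its elements of order dividing $\pp$ are central.

The group induced by $A$ on a module $V$ is denoted by $A^V$. For a subset $\Sigma$ of $V$ containing $0$, let $j\Sigma$ be its $j$-fold sumset. We often use the following observation.
\begin{equation}\label{eq:sum}
\parbox{0.85\textwidth}{If $A$ has at most $k$ orbits on the $1$-spaces of an $\F_p$-space $V$, and $\Sigma\subseteq V$ is $A$-invariant and closed under scalars, then $k\Sigma$ is the span of $\Sigma$.}
\end{equation}
Indeed, the invariant sets $j\Sigma$ increase strictly until they reach the span.

A \emph{classical group} is one of $\SL$, $\mathrm{SU}$, $\mathrm{Sp}$, $\Omega$ acting on its natural module $\F_q^m$, so $q$ is a square in the unitary case. We call $m$ its dimension.

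\subsection{Auxiliary results}

\begin{lemma}\label{lem:ext}
Let $P$ be a $p$-group.
\begin{enumerate}
\item If $P$ acts faithfully on a $p$-group $N$ of rank $t$, then $P$ has bounded rank.
\item If $P\in\XX(t)$, then $P$ has a characteristic subgroup of bounded derived length with quotient of rank at most $t$.
\item If $N\unlhd P$ and $N,P/N\in\XX(t)$, then $P\in\XX(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For abelian $N$ this is \cite[Lemma 5]{Roseblade}. In general, let $B$ be maximal among the abelian subgroups of $N$ normal in $NP$, so that $C_N(B)=B$. Then $P/C_P(B)$ has bounded rank. The group $C_P(B)$ acts trivially on $B$ and on $N/B$, so it embeds in $B^t$.

(ii) Let $N$ be as in the definition of $\XX(t)$, and let $M$ be the product of its images under $\Aut(P)$. By the Burnside basis theorem, $t$ of these images generate $M$ modulo $N$. Hence $M$ has derived length at most $t(t+1)$.

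(iii) By (ii) we may assume that $N$ has rank at most $t$. Let $M/N$ be the normal subgroup of $P/N$ given by the definition. Then $C_M(N)$ has derived length at most $t+1$, and $P/C_M(N)$ has bounded rank by (i).
\end{proof}

We shall use Alperin's theorem \cite[III.12.1]{Huppert}. It says that if $B$ is maximal among the normal abelian subgroups of exponent dividing $\pp$ in a $p$-group, then $B$ contains every element of order dividing $\pp$ that centralizes it. The next lemma is well known; compare \cite[III.12]{Huppert}.

\begin{lemma}\label{lem:pcentral}
A $p$-central group $C$ has a characteristic series whose factors embed $\Aut(C)$-equivariantly in $\Omega_1(C)$. The rank of $C$ is $\dim\Omega_1(C)$.
\end{lemma}
\begin{proof}
Put $\Omega=\Omega_1(C)$. Let $B/\Omega$ be a normal abelian subgroup of $C/\Omega$ of exponent dividing $\pp$, and let $x\in B$ and $g\in C$. Then $x^p$ is central, so
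\[
x^p=(x[x,g])^p=x^p[x,g]^p[x,g,x]^{p(p-1)/2},\qquad [x,g,x]\in\Omega .
\]
If $p$ is odd, then $[x,g]^p=1$. If $p=2$, then $[x,g]^4=1$, so $[x,g]$ is central and again $[x,g]^p=1$. Thus $B/\Omega$ is central, and $C/\Omega$ is $p$-central by Alperin's theorem.

The $p$th power map now embeds $\Omega_1(C/\Omega)$ in $\Omega$. Iterating, we obtain a series in which each factor embeds in the one below it by the $p$th power map. This also gives $|C^p|\ge|C:\Omega|$, so $C$ is generated by $\dim\Omega$ elements. Since subgroups of $C$ are $p$-central, the result follows.
\end{proof}

\begin{lemma}\label{lem:reduce}
If $Q$ is a $p$-group and $(Q,A)\in\OC_p(k)$, then $Q$ has an $A$-invariant $p$-central subgroup $C$ such that $Q/C$ has bounded derived length.
\end{lemma}
\begin{proof}
Let $B$ be maximal among the $A$-invariant abelian subgroups of $Q$ of exponent dividing $\pp$. Put $C_1=C_Q(B)$ and $C=C_1'$. An $A$-composition series of $B$ has length at most $2k$, and $Q$ centralizes its factors. So $Q/C_1$ has class less than $2k$.

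The elements $x\in Z_2(C)$ with $x^p\in Z(C)$ and $x^\pp=1$ form a characteristic subgroup $S$ of $C$. Put $S_0=S\cap Z(C)$. The maximality of $B$ gives $S_0\le B\le Z(C_1)$.

Suppose that $C$ is not $p$-central. By Alperin's theorem, $C$ has a non-central normal abelian subgroup of exponent dividing $\pp$, and hence $S>S_0$. Choose $x\in S\setminus S_0$ that is central in $C_1$ modulo $S_0$. Then $x\in Z_2(C_1)$, so $x$ centralizes $C_1'=C$. This is a contradiction.
\end{proof}

\section{Linear groups}

Let $H\le\GL(V)$ be irreducible over $\F_p$. We say that $H$ has \emph{diameter at most $D$} if $D\Sigma=V$ for every nonzero $H$-invariant set $\Sigma$ closed under scalars. By \eqref{eq:sum}, this holds if $H$ has at most $D$ orbits on $1$-spaces. The next result is essentially the affine case of a theorem of Liebeck, Macpherson and Tent \cite{LMT}. We prove it in the form that we need.

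\begin{proposition}\label{prop:linear}
Let $H\le\GL(V)$ have diameter at most $D$. There are a bounded $d$ and a decomposition $V=V_1\oplus\dots\oplus V_a$, with $a\le D$ and summands permuted transitively by $H$, such that the group $H_1$ induced on $V_1$ by its stabilizer satisfies one of the following:
\begin{enumerate}
\item $H_1\le\GaL_F(V_1)$ for a field $F$ with $\dim_FV_1\le d$;
\item $H_1$ has a normal quasisimple classical subgroup $K$ in characteristic $p$, and the $\F_pK$-module $V_1$ is a direct sum of at most $d$ copies of the natural module.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a decomposition permuted by $H$ with $a$ maximal. The set $\bigcup V_i$ shows that $a\le D$, and $H_1$ is primitive of diameter at most $D$. Let $F$ be maximal among the subfields of $\End(V_1)$ normalized by $H_1$, and write $|F|=p^f$. Adjoining $F^\times$ to $H_1$ creates no new perfect subgroups, so we assume that $F^\times\le H_1$. Put $H_0=C_{H_1}(F)$.

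Let $N\le H_0$ be normal in $H_1$. Its $F$-span is semisimple. The centre of this algebra is a field by primitivity, so it equals $F$. Hence $V_1=W\otimes_FY$, where $W$ is an absolutely irreducible $FN$-module, of dimension $w$ say. The group $H_1$ permutes the pure tensors and acts on the projective space of $W$. Considering tensor rank, we get
\begin{equation}\label{eq:rank}
\min(w,\dim_FY)\le D .
\end{equation}
If $\Sigma$ is a nonempty $H_1$-invariant set of $1$-spaces of $W$, then every vector of $W$ is a sum of $D$ vectors from members of $\Sigma$. Thus
\begin{equation}\label{eq:points}
w\le D\bigl(1+\log_{|F|}|\Sigma|\bigr),\qquad\text{and in particular}\qquad
w\le D\bigl(2+\log_{|F|}|H_0:C_{H_0}(N)|\bigr).
\end{equation}
Suppose that $N$ is the Fitting subgroup of $H_0$, or the product of an $H_1$-orbit of components of $H_0$. We show that either $w$ is bounded or (ii) holds.

\smallskip\noindent\emph{The Fitting subgroup.}
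All characteristic abelian subgroups of $N$ lie in $F^\times$. So $N$ has class at most $2$, and $|N:F^\times|=w^2$. Hence $|H_0:C_{H_0}(N)|\le w^{2+4\log_2w}$, and \eqref{eq:points} bounds $w$.

\smallskip\noindent\emph{An orbit of $b\ge2$ components.}
Here $W$ is a tensor product of $b$ spaces of the same dimension $w_1\ge2$. The pure tensors give $w_1^b\le Dbw_1$, so $w$ is bounded.

\smallskip\noindent\emph{One component, not of Lie type in characteristic $p$.}
If $N$ is sporadic, or of Lie type in another characteristic, then $\log|\Aut(N)|\le c(\log w)^2$ by the Landazuri--Seitz bounds \cite[5.3.9]{KL}, and $w$ is bounded. If $N/Z(N)$ is alternating of degree $n$, then $w\le cn\log n$. For large $n$ this forces $W$ to be the fully deleted permutation module \cite[5.3.5, 5.3.6]{KL}. The $1$-spaces $\langle e_i-e_j\rangle$ then give $n-2\le D(1+2\log_2n)$. So $n$ and $w$ are bounded.

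\smallskip\noindent\emph{One component, of Lie type in characteristic $p$.}
Let $N$ have untwisted rank $l$ and be defined over $\F_{p^e}$. Steinberg's tensor product theorem \cite[5.4.6, 5.4.7]{KL} and \eqref{eq:points} give
\[
\max(2,l)^{e/f}\le w\le c(1+l^2e/f).
\]
If $l$ is bounded, so is $w$. Let $l$ be large. Then $e/f\le3$ and $w\le cl^2$. The Weyl orbit of the highest weight has at most $w$ elements. So this weight is supported on the first two nodes of the Dynkin diagram, together with the last two in type $A$. Therefore the set $\Sigma$ of $1$-spaces fixed by Sylow $p$-subgroups of $N$ has size at most $p^{cel}$, and $w\le cl$ by \eqref{eq:points}.

By \cite[5.4.11]{KL}, $W$ is the natural module $\F_q^m$ with scalars extended to $F$. Now $|\Sigma|\le q^m$, so \eqref{eq:points} gives $[F:\F_q]\le2D$. Also $\dim_FY\le D$ by \eqref{eq:rank}. Thus (ii) holds.

\smallskip
Assume that (ii) fails. If $H_1$ has $u$ orbits on the components, then \eqref{eq:rank}, applied to the product of $\lfloor u/2\rfloor$ of these orbits, gives $2^{\lfloor u/2\rfloor}\le D$. So $w$ is bounded for $N=F^*(H_0)$. For this $N$ we have $C_{H_0}(N)=F^\times$, whence $|H_1|\le f|F|^{w^2}$. As $|V_1|\le(|H_1|+1)^D$, statement (i) holds.
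\end{proof}

Given a threshold $m_1$, call a simple group \emph{large} if it is classical in characteristic $p$ of dimension at least $m_1$. Let $H^\sharp$ be the smallest normal subgroup of $H$ whose quotient has no large composition factor. It is perfect, and epimorphisms preserve the operation $\sharp$. We always take $m_1$ so big that no large group is a section of $\mathsf S_D$ or of any $\GL_d(p^f)$. Note that a perfect subdirect product of $b$ quasisimple groups is a central product of at most $b$ quasisimple groups.

\begin{corollary}\label{cor:sharp}
Let $H\le\GL(V)$ have diameter at most $D$.
\begin{enumerate}
\item $H^\sharp$ is a central product of at most $D$ quasisimple groups.
\item If $N\unlhd H$ and $N^\sharp=1$, then a normal subgroup of $N$ of index at most $D!$ embeds in a direct product of at most $D$ groups $\GaL_e(F)$. Here $e\le dm_1$, and $F$ has characteristic $p$ and order at most $|V|$.
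\end{enumerate}
\end{corollary}
\begin{proof}
In case (ii) of Proposition~\ref{prop:linear}, we have $H_1\le\GaL_{dm}(q)$ and $C_{H_1}(K)\le\GL_d(q)$, and $\Out(K)$ is solvable. So $H^\sharp$ fixes every summand and acts on it trivially or as a classical group. This gives (i). A normal subgroup of $H_1$ that does not contain $K$ centralizes $K$, which gives (ii).
\end{proof}

\begin{lemma}\label{lem:torus}
Let $\Gamma\le\prod_i\GL_{F_i}(V_i)$, where the $F_i$ are finite fields of characteristic $p$ and $\sum_i\dim_{F_i}V_i\le D$. Suppose that, for all $i$, the stabilizer of each $F_i$-line in $V_i$ induces on that line a group of order at least $\lambda$. Then $\Gamma$ has an abelian $p'$-subgroup $X$ such that
\begin{enumerate}
\item the conjugacy class of $X$ is $\Aut(\Gamma)$-invariant;
\item every character of $X$ occurring in some $V_i\otimes_{\F_p}\overline{\F}_p$ has order at least $\lambda/c$.
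\end{enumerate}
\end{lemma}
\begin{proof}
Let $N\le\Gamma$ and $\overline N=N/\mathrm O_p(N)$, so that $\overline N$ embeds in $\GL_D(\overline{\F}_p)$. By \cite[Theorem 0.2]{LP}, $\overline N$ has a normal subgroup of bounded index that is an extension of a normal abelian $p'$-subgroup by a direct product of simple groups of Lie type in characteristic $p$. The centralizer of this abelian subgroup has index at most $D!$.

Hence $\overline N$ has a subgroup $ZE$ of bounded index, with $Z$ and $E$ characteristic and $[Z,E]=1$, defined as follows. The abelian $p'$-group $Z$ is the Chermak--Delgado subgroup of $F(\overline N)$. The group $E$ is the product of those components that are central quotients of simply connected groups of Lie type in characteristic $p$. The number of these components and their ranks are bounded.

First take $N=\Gamma$. Let $T$ be a Cartan subgroup of $E$, that is, a Hall $p'$-subgroup of a Sylow $p$-normalizer. Let $X$ be a lift of $ZT$ to $\Gamma$. Then (i) holds. An abelian $p'$-subgroup of $E$ normalizes a maximal torus \cite[II.5.16]{SS}, and all maximal tori of $E$ have order at most $c|T|$. As $|Z(E)|$ is bounded, every abelian $p'$-subgroup of $\Gamma$ has order at most $c|X|$.

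Let $Y$ be the kernel of a character as in (ii). Then $Y$ fixes a nonzero $v\in V_i$. Now take $N$ to be the stabilizer of $F_iv$, with its own $Z$ and $E$. The groups $\mathrm O_p(N)$, $E$ and $Y$ act trivially on $F_iv$, so $Z$ induces on it a group of order at least $\lambda/c$. Thus $Z(\overline Y\cap ZE)$ is an abelian $p'$-group of order at least $\lambda|Y|/c$. It lifts to $\Gamma$, and so $|X:Y|\ge\lambda/c$.
\end{proof}

\section{The $p$-group case}

We begin with the arithmetic of eigenvalues of large order.

\begin{lemma}\label{lem:valency}
Let $\varepsilon>0$, and let $\Sigma\subseteq\overline{\F}_p^{\times}$ be closed under $p$th powers. Suppose that $|\Sigma|\le n$ and that every element of $\Sigma$ has order at least $p^{\varepsilon n}$. Then for each $\alpha\in\Sigma$, the number of $\beta\in\Sigma$ with $\alpha\beta\in\Sigma$ is at most $M=2\lceil2/\varepsilon\rceil^2\lceil1/\varepsilon\rceil^2$.
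\end{lemma}
\begin{proof}
Every Frobenius orbit in $\Sigma$ has length greater than $\varepsilon n$, so there are at most $1/\varepsilon$ orbits. Fix orbit representatives $\beta$ and $\gamma$, and consider the solutions $(i,j)$ of
\[
\alpha\beta^{p^i}=\gamma^{p^j},
\]
where $i,j\ge0$ are less than the respective orbit lengths. Distinct solutions differ in both coordinates. It suffices to show that a half-open square of side $\varepsilon n/2$ contains at most two solutions.

Suppose that it contains three, $(i_s,j_s)$ with $i_1<i_2<i_3$. Replacing $\beta$ and $\gamma$ by conjugates, we may assume that $0\le i_s,j_s<\varepsilon n/2$. Eliminating $\alpha$ and $\gamma$ gives $\beta^\Delta=1$, where
\[
\Delta=(p^{i_2}-p^{i_1})(p^{j_3}-p^{j_2})-(p^{i_3}-p^{i_2})(p^{j_2}-p^{j_1}).
\]
Since $|\Delta|<p^{\varepsilon n}$, we have $\Delta=0$. So $j_1,j_2,j_3$ is monotone, and $p$-adic valuations give
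\[
i_1+\min(j_2,j_3)=i_2+\min(j_1,j_2).
\]
This is impossible if the $j_s$ decrease. Hence $j_2-j_1=i_2-i_1$; call this number $u$. Raising the first equation to the power $p^u$ and comparing it with the second, we get $\alpha^{p^u-1}=1$. As $0<u<\varepsilon n$, this is a contradiction.
\end{proof}

\begin{proposition}\label{prop:class}
For every $\varepsilon>0$ there is $\delta=\delta(\varepsilon)>0$ with the following property. Let $C$ be a $p$-central group of rank $n$, and let $h$ be a $p'$-automorphism of $C$. Suppose that, on $\Omega_1(C)$, the eigenvalue $1$ of $h$ has multiplicity at most $\delta n$ and every other eigenvalue has order at least $p^{\varepsilon n}$. Then either $n$ or the nilpotency class of $[C,h]$ is bounded in terms of $\varepsilon$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the set of eigenvalues other than $1$. Take $M$ from Lemma~\ref{lem:valency}, and put $\delta=\varepsilon/(2M+2)$. We may assume that $p^{\varepsilon n}>M$.

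Put $J=[C,h]=[J,h]$. Let $\mathcal O$ be the unramified extension of $\Z_p$ generated by a root of unity of order $o(h)$, and form the Lie ring
\[
L=\bigoplus_{i\ge1}L^{i},\qquad L^{i}=\bigl(\gamma_i(J)/\gamma_{i+1}(J)\bigr)\otimes_{\Z_p}\mathcal O .
\]
It has the same class as $J$. We identify $p'$-roots of unity with their reductions modulo $p$. By Lemma~\ref{lem:pcentral}, $L$ is the direct sum of the $h$-eigenspaces $L_\alpha$ with $\alpha\in\Sigma\cup\{1\}$. We have $[L_\alpha,L_\beta]\le L_{\alpha\beta}$, and the Frobenius automorphism of $\mathcal O$ maps $L_\alpha$ to $L_{\alpha^p}$. By Lemma~\ref{lem:valency}, each $L_\alpha$ with $\alpha\in\Sigma$ commutes with $L_\beta$ for all but at most $M+1$ elements $\beta\in\Sigma$.

We claim that the fixed subring $L_1$ is central. Since $L^1\cap L_1=0$, the $\mathcal O$-module $I=L^i\cap L_1$ is spanned by commutators $[x,y]$ of eigenvectors with mutually inverse eigenvalues in $\Sigma$. It comes from a section of $C_C(h)$, which has rank at most $\delta n$ by Lemma~\ref{lem:pcentral}. So at most $\delta n$ of these commutators span $I$. By the Jacobi identity, the set
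\[
\{\beta\in\Sigma:[I,L_\beta]\ne0\}
\]
has at most $(2M+2)\delta n=\varepsilon n$ elements. It is a union of Frobenius orbits, and each orbit is longer than $\varepsilon n$. So the set is empty. As $L^1$ generates $L$, the claim follows.

The ring $\overline L=L/L_1$ is graded by a finite cyclic group and has trivial identity component. Each component commutes with all but at most $M$ components. Khukhro's theorem \cite{Khukhro} states that such a Lie ring is solvable, of derived length bounded in terms of $M$.

Let $H$ be a graded metabelian section of $\overline L$. Suppose that $[y,x_1,\dots,x_s]\ne0$, where $y\in H'$ and $x_i\in H$ are eigenvectors with eigenvalues $\beta$ and $\alpha_i$. The commutator is symmetric in the $x_i$, so $\beta\alpha_i\in\Sigma$ for all $i$. Hence the $\alpha_i$ take at most $M$ values. If $s>M^2$, then some value $\alpha$ occurs $M+1$ times, and $\beta,\beta\alpha,\dots,\beta\alpha^{M+1}$ all lie in $\Sigma$. Since $o(\alpha)>M$, this contradicts Lemma~\ref{lem:valency}. Thus $H$ has class at most $M^2+2$.

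By the Lie ring form of P.~Hall's criterion, the class of a Lie ring $H$ is bounded in terms of the classes of $H'$ and $H/H''$. Induction on the derived length now bounds the class of $\overline L$, and hence that of $J$.
\end{proof}

Call an $\F_pA$-module $V$ \emph{$t$-ample} if the following holds for some field $F$. We have $A^V\le\GaL_F(V)$ and $\dim_FV\le t$, and the $F$-linear elements of $A^V$ that stabilize any given $F$-line induce on it a group of order at least $|F|^{1/3}p^{-t}$.

\begin{proposition}\label{prop:ample}
Let $C$ be $p$-central and $A\le\Aut(C)$. If $\Omega_1(C)$ has an $A$-invariant series with at most $t$ factors, all $t$-ample, then $C\in\XX(c)$.
\end{proposition}
\begin{proof}
We fix $t$ and use induction on the number $s$ of factors. Number the factors $V_1,\dots,V_s$ so that their $\F_p$-dimensions satisfy $n_1\ge\dots\ge n_s$, and let $F_i$ be the field belonging to $V_i$. We may assume that the rank $n=\sum n_i$ of $C$ is large in terms of $t$. Define
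\[
\eta_1=\frac1t,\qquad \varepsilon_j=\frac{\eta_j}{15t},\qquad
\eta_{j+1}=\frac{\min(\varepsilon_j,\delta(\varepsilon_j))}{t(t+1)} .
\]
Choose $j\ge1$ maximal such that $n_i\ge\eta_in$ for all $i\le j$, and put $\varepsilon=\varepsilon_j$. Call $V_i$ \emph{high} if $i\le j$, and \emph{low} otherwise. The total dimension $\ell$ of the low factors satisfies $\ell\le\delta(\varepsilon)n$ and $(t+1)\ell\le\varepsilon n$. For a high factor, $|F_i|^{1/3}\ge p^{5\varepsilon n}$.

Let $A_0\unlhd A$ consist of the elements that act trivially on the low factors and $F_i$-linearly on each high factor $V_i$. Since $|\GaL_{F_i}(V_i)|\le p^{(t+1)n_i}$, we have $|A:A_0|\le n^tp^{\varepsilon n}$. Let $\Gamma$ be the image of $A_0$ on the sum of the high factors. The kernel of $A_0\to\Gamma$ is a $p$-group by Lemma~\ref{lem:pcentral}.

Apply Lemma~\ref{lem:torus} to $\Gamma$ with $\lambda=p^{4\varepsilon n-t}n^{-t}$, and lift the resulting subgroup $X$ to $A_0$. The Frattini argument gives $A=A_0N_A(X)$. As $n$ is large, each of the at most $n$ characters $\alpha$ of $X$ on the high factors has order greater than $np^{2\varepsilon n}$. A cyclic group has at most $y^2$ elements of order less than $y$. So there is $h\in X$ such that every $\alpha(h)$ has order at least $p^{\varepsilon n}$.

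By Proposition~\ref{prop:class}, $[C,h]$ has bounded class. By Lemma~\ref{lem:pcentral} and coprime action, $C_C(h)=C_C(X)$, and this group maps onto $C/[C,h]$. The group $\Omega_1(C_C(X))$ has an $N_A(X)$-invariant series whose factors are the low $V_i$. On these, $N_A(X)$ induces the same groups as $A$. The result follows by induction.
\end{proof}

\begin{theorem}\label{thm:pgroup}
If $Q$ is a $p$-group and $(Q,A)\in\OC_p(k)$, then $Q\in\XX(c)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:reduce} and \ref{lem:ext}, we may assume that $Q$ is $p$-central. It suffices to find a subgroup of $A$ to which Proposition~\ref{prop:ample} applies.

First note that a group acting semilinearly on an $F$-space of bounded dimension, with a bounded number $k'$ of orbits on $1$-spaces over $\F_p$, makes this space $c$-ample. Indeed, if $|F|=p^f$, then the linear stabilizer of an $F$-line induces on it a group of order at least $p^{f-1}/(k'f)$.

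Apply Proposition~\ref{prop:linear} to the at most $k$ composition factors of the $A$-module $\Omega_1(Q)$, and pass to the subgroup of bounded index that fixes all the summands. We obtain a series of bounded length with factors $V_i$, each having boundedly many orbits on $1$-spaces. Take $m_1$ bounded but sufficiently big. Then each $A^{V_i}$ either is semilinear of bounded dimension with no large composition factor, or has a normal classical subgroup $K_i$ of dimension at least $m_1$ as in Proposition~\ref{prop:linear}(ii).

Let $\overline A$ be the image of $A$ on $\bigoplus V_i$. Then $\overline A^{\,\sharp}$ is a central product of quasisimple groups $E_u$, each normal in $\overline A$. They act trivially on the factors of the first kind. On a factor $V_i$ of the second kind, exactly one of them acts nontrivially, and it induces $K_i$.

Let $\F_q^m$, with $q=p^e$, be the natural module belonging to $E_u$. Let $m'\in\{m,m-1,m-2\}$ be maximal such that a primitive prime divisor $r$ of $p^{em'}-1$ divides $|E_u|$. Let $R_u$ be a Sylow $r$-subgroup of $E_u$. It acts on $\F_q^m$ as a cyclic group, irreducibly over $\F_p$ on a subspace of $\F_q$-dimension $m'$ and trivially on a complement. On this subspace it spans a field $F'$ of order $q^{m'}$. Its centralizer in $E_u$ induces there a subgroup of $F'^\times$ of order at least $|F'|^{1/3}$, since it contains a Singer cycle of the classical group of the subspace.

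Let $B\le\overline A$ be the intersection of the normalizers of the $R_u$. Then $\overline A=\overline A^{\,\sharp}B$, so the factors of the first kind are $c$-ample for $B$. Suppose that $E_u$ induces $K_i$ on $V_i$, and write
\[
V_i=[V_i,R_u]\oplus C_{V_i}(R_u).
\]
The first summand is $c$-ample for $B$, with the field $F'$. The second has bounded dimension over $\F_q$. Moreover, $B$ induces on $V_i$ the full normalizer in $A^{V_i}$ of a Sylow $r$-subgroup of $K_i$. By Sylow's theorem, vectors of $C_{V_i}(R_u)$ that are conjugate under $A$ are conjugate under $B$. So the second summand is also $c$-ample, and the preimage of $B$ is the required subgroup.
\end{proof}

\section{The constrained case}

We now consider groups $G$ with $F^*(G)=\mathrm O_p(G)$. The first task is to exclude large classical groups. Nothing is assumed about the structure of $R$ in the next result, and the extension need not split.

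\begin{proposition}\label{prop:exclude}
Let $L$ be a finite group and $R=\mathrm O_p(L)$. Suppose that $K=L/R$ is quasisimple, and that $K/Z(K)$ is classical in characteristic $p$ of dimension $m$. If $\Aut(L)$ has at most $k$ orbits on the subgroups of order $p$ of $L$, then $m$ is bounded.
\end{proposition}
\begin{proof}
Assume that $m$ is large in terms of $k$. Let the natural module be $\F_q^m$, with $q=p^e$. Put $r=7$ if $p\ne7$, and $r=5$ otherwise. Put $t=\lfloor(m-2)/2r\rfloor$.

A Levi subgroup of $K$ contains a central quotient of $\SL_{rt}(q)$. Let $S_1,\dots,S_t$ be its diagonal blocks $\SL_r(q)$, and let $g_i\in S_i$ be the permutation matrix of an $r$-cycle. Then $X=\langle g_1,\dots,g_t\rangle$ is elementary abelian of order $r^t$, and we lift it to $L$. We write its characters over $\overline{\F}_p$ as vectors $\mu\in\F_r^t$ and call them weights. Signed permutation matrices show that $N_K(X)$ induces $\F_r^\times\wr\mathsf S_t$ on the weights. So weights whose supports have the same size are conjugate.

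Call an $X$-module \emph{thin} if each of its weights has at most one nonzero coordinate. Call $\mu\ne0$ \emph{admissible} if $\sum\mu_i=0$ and, when $p=2$, the first nonzero coordinate of $\mu$ lies in $\{1,2,4\}$. The admissible weights are closed under multiplication by $p$. For $p=2$, no two of them have sum zero.

\medskip\noindent\emph{Lifting.}
Let $N\le R$ be normal in $L$, with all its $L$-chief factors thin. Let $U/N\le L/N$ be an $X$-invariant elementary abelian $p$-group whose weights are admissible. We claim that every nonidentity element of $U/N$ lifts to an element of order $p$.

Put $y=g_1\cdots g_t$. Thinness gives $C_N(y)=C_N(X)$. By coprime action, $E=[C_U(y),X]$ maps onto $U/N$. Since $X$ centralizes the normal subgroup $C_N(y)$ of $C_U(y)X$, so does $E$. Thus $E\cap N$ is central in $EX$, and $E'$ has exponent dividing $p$. If $p=2$, then $E'=1$, because $U/N$ has no nonzero $X$-invariant bilinear form. In all cases, the $p$th power map is an $X$-equivariant homomorphism $E\to E\cap N$. It is trivial on $[E,X]=E$, which proves the claim.

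\medskip
Fix a maximal series of subgroups of $R$ that are characteristic in $L$. Its factors are semisimple $\F_pK$-modules.

\medskip\noindent\emph{The case where all factors are thin.}
Take $N=R$. The block unitriangular matrices whose off-diagonal blocks vanish outside the positions $(2i-1,2i)$ form an $X$-invariant elementary abelian $p$-subgroup of $K$. Each of these positions carries admissible weights. Choose $u_i\ne1$ in the admissible part of position $(2i-1,2i)$. All the products $u_1\cdots u_j$, for $j\le t/2$, lift to elements of order $p$. Their fixed spaces on the natural module have different dimensions, so they generate pairwise non-conjugate subgroups under $\Aut(K)$. Hence $\lfloor t/2\rfloor\le k$, a contradiction.

\medskip\noindent\emph{The case where some factor is not thin.}
In the lowest such factor, choose a simple $\F_pK$-submodule $W$ that is not thin. Let $s\ge2$ be the largest size of the support of a weight of $W$. Write $|\End_K(W)|=p^{e'}$ and $b=\max(e,e')$.

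Every nonzero weight $\mu$ of $W$ has multiplicity at least $b/c$. Indeed, the $e'$ Galois conjugate constituents of $W\otimes\overline{\F}_p$ have the same weights, so the multiplicity is at least $e'$. Next, choose $i$ with $\mu_i\ne0$. Let $W'$ be the joint eigenspace of the $g_l$, $l\ne i$, for the eigenvalues given by $\mu$. This is a nontrivial $S_i$-module defined over a field of degree at most $6$ over $\F_p$. A primitive prime divisor of $p^{er}-1$ shows that $\dim[W',S_i]\ge er/6$. The group $S_i$ is generated by $r$ conjugates of $g_i$ \cite{GS}, so $\dim[W',g_i]\ge e/6$. Finally, $[W',g_i]$ is the sum of $r-1$ weight spaces conjugate to that of $\mu$.

Let $W_j\le W$ be the $\F_p$-subspace given by the admissible weights whose support is an $s$-subset of $\{1,\dots,j\}$. Then
\[
\dim W_j\ge\binom js4^{s-2}\,b/c .
\]
Let $H\le\GL(W)$ be generated by the scalars and the stabilizer of $W$ in $\Aut(L)$. Then $K^W\unlhd H$ and $|H:K^W|\le|\Out(K^W)|p^{e'}\le p^{cb}$. An automorphism of $L$ that maps one nonzero vector of $W$ into $W$ stabilizes $W$. So, by lifting, the nonzero vectors of $W_t$ lie in at most $k$ orbits of $H$. Consequently, some vector of $W_j$ has a $K$-orbit of length at least
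\begin{equation}\label{eq:orbit}
(|W_j|-1)/(kp^{cb}).
\end{equation}

If $s\ge3$, then $\dim W_t\ge t^3b/c$, and \eqref{eq:orbit} exceeds $q^{m^2}\ge|K|$. This is absurd. So $s=2$.

Let $j\le t/2$. The centralizer of $g_1,\dots,g_j$ in $K$ contains a quasisimple subgroup $K_j$, of the same classical type and of dimension at least $m-2rj$, with $g_{j+1}\in K_j$ and $|K:K_j|\le q^{cjt}$. Consider a joint eigenspace of $g_1,\dots,g_j$ with two nontrivial eigenvalues. It is $K_j$-invariant, and $g_{j+1}$ acts trivially on it because $s=2$. So $K_j$ acts trivially on it. Thus $K_j$ centralizes $W_j$.

Together with \eqref{eq:orbit}, this gives a constant $c_0$ such that, whenever $j\le t/2$ is large in terms of $k$, some $v_j\in W_j$ satisfies
\[
j^2/c_0\le\log_q|v_j^K|\le c_0jt .
\]
Put $j_0=\lfloor t/2\rfloor$ and $j_{i+1}=\lfloor j_i^2/(2c_0^2t)\rfloor$. As $t$ is large, so are $j_0,\dots,j_k$. The corresponding $k+1$ vectors of $W_t$ have $K$-orbits of different lengths, so they lie in different $H$-orbits. This is the final contradiction.
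\end{proof}

For $p=2$, an automorphism of odd order can centralize all involutions of a $2$-group. The next lemma controls such automorphisms.

\begin{lemma}\label{lem:two}
Let $(M,A)\in\OC_2(k)$, with $M=\mathrm O^2(M)$ and $F^*(M)=S=\mathrm O_2(M)$. Suppose that $M$ centralizes every $A$-invariant abelian subgroup of $S$. Then there is an $A$-invariant set $\mathcal W$ of boundedly many isomorphism types of simple $\F_2M$-modules such that:
\begin{enumerate}
\item $\bigcap_{W\in\mathcal W}C_M(W)=S$;
\item for $W\in\mathcal W$, let $H_W$ be the group of all elements of $\GL(W)$ that normalize $M^W$ and act on it as some element of $A$ does. Then $H_W$ has bounded diameter.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Z=Z(S)=Z(M)$. All characteristic abelian subgroups of $S$ are central. So $S$ has class at most $2$, and $S/Z$ and $S'$ are elementary abelian. Let $V=S_0/Z$ be the socle of the $M$-module $S/Z$, and let $\mathcal W$ be the set of types of its simple submodules. These are nontrivial, because a fixed coset $xZ$ gives a homomorphism $g\mapsto[x,g]$ from $M=\mathrm O^2(M)$ to $Z$.

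The group $M_1=\mathrm O^2(C_M(V))$ centralizes $S_0$. If $M_1\ne1$, then $F^*(M_1)=M_1\cap S$ is not contained in $Z$, so $M_1\cap S_0\not\le Z$. But $M_1\cap S_0\le Z(S_0)=Z$. Hence $M_1=1$, and (i) follows.

\medskip\noindent\emph{The number of types.}
Squaring defines an $M$-invariant quadratic map $\sigma\colon V\to Z/Z^2$, and its nonzero zeros lift to involutions. The homomorphism $x\mapsto x^4$ is trivial on $[S,M]$, and $V=[V,M]$. So $\sigma$ takes values in a quotient $\overline Z$ of $\Omega_1(Z)$, on whose nonzero vectors $A$ has at most $k$ orbits.

Call the sum of the homogeneous components of $V$ of types $W$ and $W^*$ a \emph{block}. Different blocks are orthogonal for $\sigma$. There cannot be $k+1$ disjoint sets of blocks that each support a nonzero zero of $\sigma$, since the partial sums of these zeros would involve $k+1$ different numbers of blocks.

Consider an $A$-orbit of $b$ blocks, each of dimension $u$. Let $n$ be the dimension of the span of the values of $\sigma$ on these blocks. By \eqref{eq:sum},
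\[
n\le k(u+\log_2b)\le kbu .
\]
By the Chevalley--Warning theorem, any set of more than $2k(1+\log_2b)$ of these blocks supports a nonzero zero. So $b$ is bounded. In the same way, any $2k+1$ orbits with the same span support a nonzero zero. Since $\overline Z$ has at most $2^k$ submodules under $A$, the number of orbits is bounded too. Hence $|\mathcal W|$ is bounded.

\medskip\noindent\emph{The diameter.}
Let $W\le V$ be simple and $F=\End_M(W)$, so that $F^\times\le H_W$. We may assume that $\dim_FW\ge3$. Let $\Sigma$ be the set of common zeros of the $M$-invariant quadratic forms $W\to\F_2$. It is $H_W$-invariant, and its nonzero vectors lift to involutions. An element of $A$ that maps one nonzero vector of $W$ into $W$ stabilizes $W$. So $H_W$ has at most $k$ orbits on $\Sigma\setminus\{0\}$. If $\Sigma=W$, we are done.

Otherwise, let $\kappa\ne0$ be an invariant quadratic form. Invariant quadratic forms are determined by their polar forms, and the polar form of $\kappa$ defines an adjoint automorphism $\tau$ of $F$. If $\tau=1$, then $\kappa(\lambda v)=\mathrm{Tr}(\lambda^2\psi(v))$ for an $F$-quadratic form $\psi$. If $\tau\ne1$, then the polar form is the trace of a hermitian form. In either case, the invariant quadratic forms are the traces of the multiples of this one form. Thus $\Sigma$ is the set of singular vectors of a quadratic or hermitian form over $F$.

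In an $F$-subspace spanned by singular vectors, every vector is a sum of three singular vectors of the subspace. This is clear if the subspace is totally singular. Otherwise it contains a hyperbolic pair $x,y$, and for each $v$ orthogonal to $x$ and $y$ some vector $v+x+\lambda y$ is singular.

Let $O$ be the union of $\{0\}$ and a nonzero $H_W$-orbit, and put $\Sigma_j=\Sigma\cap jO$. Every $3$-space over $F$ has nonzero singular vectors, so $\Sigma_3\ne\{0\}$. Hence $\Sigma_j=\Sigma_{4j}$ for some $j$ with $3\le j\le3\cdot4^k$. The singular vectors in the span of any four elements of $\Sigma_j$ then lie in $\Sigma_j$. Therefore $4\Sigma_j=3\Sigma_j$, and this set is a nonzero submodule. So $W=3jO$.
\end{proof}

\begin{theorem}\label{thm:constrained}
Let $(G,A)\in\OC_p(k)$ and $F^*(G)=Q=\mathrm O_p(G)$. Then the Sylow $p$-subgroups of $G/Q$ have bounded derived length. Moreover, $G$ has boundedly many non-abelian composition factors, each of bounded order or of Lie type in characteristic $p$ with bounded Lie rank.
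\end{theorem}
\begin{proof}
The group $Q$ has at most $2^k$ subgroups of exponent $p$ that are $A$-invariant. Each has an $A$-chief series of length at most $k$. Let $V_1,\dots,V_s$ be all the factors of these series. Each $A^{V_i}$ has diameter at most $k$. Put
\[
M=\mathrm O^p\Bigl(\bigcap_iC_G(V_i)\Bigr).
\]
If $p$ is odd, then $M=1$, since every $p'$-group of automorphisms of $Q$ acts faithfully on a characteristic subgroup of exponent $p$ \cite[5.3.13]{Gorenstein}. In this case put $\mathcal W=\varnothing$. If $p=2$, then $M$ centralizes every $A$-invariant abelian subgroup of $Q$, and we take $\mathcal W$ from Lemma~\ref{lem:two}. Passing to normal subgroups of bounded index, we may assume that $A$ fixes each type in $\mathcal W$.

We now have boundedly many epimorphisms
\[
A\longrightarrow A^{V_i},\qquad A\longrightarrow H_W/F_W^\times,\quad\text{where }F_W=\End_M(W).
\]
Let $G_0$ be the intersection of their kernels with $G$. If $p$ is odd, then $G_0\le Q$. If $p=2$, then $\mathrm O^2(G_0)\le M$ acts on each $W$ by scalars, so $\mathrm O^2(G_0)Q/Q$ embeds in $\prod F_W^\times$. This group is centralized by $G_0$, and by every perfect subgroup of $A$. As $\mathrm O_2(G/Q)=1$, it is the whole of $G_0Q/Q$. Thus in all cases $G_0Q/Q$ is an abelian $p'$-group centralized by $G^\sharp$.

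By Corollary~\ref{cor:sharp}(i), it follows that $G^\sharp Q/Q$ is a central product of quasisimple groups. Their number is bounded independently of the threshold $m_1$. The preimage $L$ of one of them has a normalizer of bounded index in $A$. So Proposition~\ref{prop:exclude} bounds the dimension of $L/Q$, again independently of $m_1$. Choosing $m_1$ greater than this bound, we obtain $G^\sharp=1$.

Corollary~\ref{cor:sharp}(ii) now applies to the image of $G$ in each $A^{V_i}$, and to the preimage in $H_W$ of its image in $H_W/F_W^\times$. In characteristic $p$, the Sylow $p$-subgroups of $\GaL_e(F)$ have derived length at most $e$. This proves the first assertion. The second follows from the Larsen--Pink theorem.
\end{proof}

\section{The components}

\begin{proposition}\label{prop:components}
Let $(G,A)\in\OC_p(k)$ and $\mathrm O_{p'}(G)=1$. Then $G$ has boundedly many components. For each component $L$, the group $L/Z(L)$ has Sylow $p$-subgroups of bounded rank, or is of Lie type in characteristic $p$ with bounded Lie rank. The group $G/E(G)C_G(E(G))$ has bounded rank.
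\end{proposition}
\begin{proof}
Let $L_1,\dots,L_a$ be the components. Their orders are divisible by $p$. The number of components that an element of $E(G)$ fails to centralize is invariant under $A$.

If $p$ is odd, then each $L_i$ has a non-central element $x_i$ of order $p$, by It\^o's theorem \cite[IV.5.5]{Huppert}. The products $x_1\cdots x_j$ show that $a\le k$.

If $p=2$, the same theorem gives a non-central $x_i\in L_i$ with $x_i^2\in\Omega_1(Z(L_i))$. The known Schur multipliers give $|\Omega_1(Z(L_i))|\le4$. By \eqref{eq:sum}, these groups generate a space of dimension $n\le k\log_2(3a+1)$. Among any $n+1$ of the $x_i$, some nonempty subset has an involution as its product. Disjoint subsets give $a<(k+1)(n+1)$, so $a$ is bounded.

Outer automorphism groups of simple groups have bounded rank, which gives the last assertion. It also follows that $\Aut(L)$ has boundedly many orbits on the subgroups of order $p$ of a component $L$. Sporadic groups and groups of bounded Lie rank satisfy the conclusion, and Proposition~\ref{prop:exclude} deals with classical groups in characteristic $p$.

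If $L/Z(L)$ is alternating of large degree $n$, then every product of $4j$ disjoint $p$-cycles lifts to an element of order $p$. So $n/p$ is bounded, and hence so is the rank of a Sylow $p$-subgroup.

Finally, let $L/Z(L)$ be classical with natural module $\F_q^m$, where $m$ is large and $p\nmid q$. Let $e$ be the order of $q$ modulo $p$. The simply connected group contains a direct product of $\lfloor m/10e\rfloor$ blocks $\SL_{2e}(q)$. Choose an element of order $p$ in each block. The partial products of these elements have fixed spaces of different dimensions, all greater than $m/2$. So their images generate pairwise non-conjugate subgroups under $\Aut(L)$, and $m/e$ is bounded. A Sylow $p$-subgroup of $\GL_m(q)$ has an abelian normal subgroup whose rank and index are bounded in terms of $m/e$. The result follows.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
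With $A=G\rtimes\Aut(G)$ we have $(G,A)\in\OC_p(k)$. We may assume that $\mathrm O_{p'}(G)=1$. Put $G_1=C_G(E(G))$ and $Q=\mathrm O_p(G)$, so that $F^*(G_1)=Q$.

Theorem~\ref{thm:pgroup} gives $Q\in\XX(c)$. By Theorem~\ref{thm:constrained}, $(P\cap G_1)/Q$ has bounded derived length. By Proposition~\ref{prop:components} and Lemma~\ref{lem:ext}, $P/(P\cap G_1)\in\XX(c)$. Part (i) now follows from Lemma~\ref{lem:ext}.

The group $G/E(G)G_1$ has a solvable normal subgroup of bounded index. So part (ii) follows from Theorem~\ref{thm:constrained} and Proposition~\ref{prop:components}.
\end{proof}

For Theorem~\ref{thm:B} we need large prime divisors, as in the case of simple groups; compare \cite{AS}. Stewart \cite[Theorem 1.1]{Stewart} proved that $p^e-1$ has a prime divisor greater than $e\exp(\log e/104\log\log e)$, for every prime $p$ and every $e$ exceeding an absolute constant.

\begin{lemma}\label{lem:degree}
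Let $G$ have at most $k$ classes of elements of prime order. Then the following numbers are bounded:
\begin{enumerate}
\item the dimensions of the abelian chief factors on whose nonzero vectors $G$ has at most $k$ orbits;
\item the integers $e$ such that $G$ has a composition factor of Lie type over some $\F_{p^e}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:A}(ii) for the prime $2$, the group $G$ has boundedly many non-abelian composition factors, each of bounded order or of bounded Lie rank. Let $f$ be the largest of the numbers in (i) and (ii), and suppose that $f$ is large in terms of $k$.

We first find a prime $p$, a quotient $\overline G=G/N\le\GL_n(p)$ with $n\le cf$, and a prime divisor $r\ne p$ of $|\overline G|$ such that $r/f$ is large.

Suppose that $f$ arises in (ii). Let $\overline G$ be the group induced on the corresponding chief factor. The automorphism group of the simple group has a subgroup of bounded index that is semilinear of bounded dimension over $\F_{p^{6f}}$, which gives the embedding. Take for $r$ the largest prime divisor of $p^f-1$.

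Suppose that $f$ is the dimension of a factor $V$ as in (i), and let $\overline G=G^V$. In Proposition~\ref{prop:linear}, the group $H_1$ is semilinear over a field of order $p^e$ with $e\ge f/c$. The linear stabilizer of a line induces on it a subgroup of index at most $ke$ in $\F_{p^e}^\times$. So the largest prime divisor $r$ of $p^e-1$ divides $|\overline G|$. In both cases $r/f$ is large by Stewart's theorem.

Next we show that the Sylow $r$-subgroups of $G$ are regular. For an $r$-group $S$ put $\omega(S)=\log_r|S:S^r|$. This function is subadditive on extensions and is bounded in terms of the rank. We use two results of P.~Hall \cite[Theorem 9.8]{Berkovich}: an irregular $r$-group $S$ satisfies $\omega(S)\ge r$, and it has a characteristic subgroup of exponent $r$ and order at least $r^{r-1}$.

For this step we may assume that $\mathrm O_{r'}(G)=1$. Put $Q=\mathrm O_r(G)$ and $G_1=C_G(E(G))$. A normal subgroup of $G$ of exponent $r$ has at most $k$ chief factors, each of dimension at most $f$. So $Q$ is regular, and $\omega(Q)=\log_r|\Omega_1(Q)|\le kf$. The group $G_1/Q$ acts faithfully on the sum of the chief factors in one such subgroup \cite[5.3.13]{Gorenstein}. By Corollary~\ref{cor:sharp}(ii), its Sylow $r$-subgroups have order at most $r^{cf}$. By Proposition~\ref{prop:components}, those of $G/G_1$ have $\omega\le cf$. Hence a Sylow $r$-subgroup of $G$ has $\omega\le cf<r$, and it is regular.

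Finally, choose an $r$-element $x\in G\setminus N$ of least order $r^a$, and put $y=x^{r^{a-1}}$. Then $y$ is conjugate to at least $(r-1)/k$ of its powers $y^j$. Let $S$ be a Sylow $r$-subgroup of $C_G(y)$ containing $x$. By the Frattini argument, for each such $j$ there is $g\in N_G(S)$ with $y^g=y^j$. The elements $x^g$ and $x^j$ of the regular group $S$ have the same $r^{a-1}$th power. So $x^{-j}x^g$ has order less than $r^a$, and it lies in $N$.

Thus the element $xN$, of order $r$, is conjugate in $\GL_n(p)$ to at least $(r-1)/k$ of its powers. Counting its eigenvalues gives $(r-1)/k\le n\le cf$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $G$ have at most $k$ classes of elements of prime order. The rank of $G$ is at most one more than the largest rank of a Sylow subgroup \cite{Guralnick,Lucchini}. So we fix $p$, assume that $\mathrm O_{p'}(G)=1$, and bound the rank of a Sylow $p$-subgroup.

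Put $Q=\mathrm O_p(G)$ and $G_1=C_G(E(G))$. By Proposition~\ref{prop:components} and Lemma~\ref{lem:degree}(ii), the Sylow $p$-subgroups of $G/G_1$ have bounded rank. Let $T$ be a critical subgroup of $Q$ \cite[5.3.11]{Gorenstein}, and put $Z=Z(T)$. Then $V=T/Z$ is elementary abelian and $C_{G_1}(T)=Z$. By Lemma~\ref{lem:ext}(i), it suffices to bound the rank of $T$.

Lemma~\ref{lem:degree}(i), applied to the chief factors in $\Omega_1(Z)$, bounds the rank $n$ of $Z$. The $p$th power map induces a map $\sigma\colon V\to Z/Z^p$, and $G$ has at most $k$ orbits on its nonzero zeros. If $p$ is odd, then $\sigma$ is linear, and Lemma~\ref{lem:degree}(i) bounds the dimension of its kernel.

If $p=2$, then $\sigma$ is quadratic. By Warning's second theorem, $\sigma$ has at least $4^{-n}|C_V(g)|$ zeros in $C_V(g)$, for every $g\in G$. Averaging over $G$ shows that $G$ has at most $4^n(k+1)$ orbits on $V$. Lemma~\ref{lem:degree}(i), with this number in place of $k$, bounds $\dim V$. In both cases $T$ has bounded rank.
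\end{proof}

\begin{remark}\label{rem:class}
Derived length cannot be replaced by nilpotency class in Theorem~\ref{thm:A}. Let $u\ge2$, $m\ge4$ and $n=2^u-1$. Let $\mathcal O$ be the Galois ring of characteristic $2^m$ with residue field $\F_{2^n}$. Let $\varphi$ be its Frobenius automorphism, and $T$ its group of units of odd order.

By the normal basis theorem, $\mathcal O$ has a $\varphi$-invariant direct summand $I$ of rank $u$ such that $\langle\varphi\rangle$ is transitive on the nonzero vectors of $I/2I$. Put $U=\exp(4I)\le\mathcal O^\times$, a homocyclic group of rank $u$, and set
\[
G=\mathcal O\rtimes\bigl((U\times T)\rtimes\langle\varphi\rangle\bigr),\qquad P=\mathcal O\rtimes U .
\]
The involutions of $G$ are the nonidentity elements of $\Omega_1(\mathcal O)\times\Omega_1(U)$, and they form three classes.

Suppose that $N\unlhd P$ and that $P/N$ has rank less than $u$. Then the image of $N$ in $U$ is not contained in $U^2$. So some element of $N$ acts on $\mathcal O$ as multiplication by $1+4v$, with $v$ a unit. Hence $4\mathcal O\le N$, and $N$ has class at least $m/2-1$. Both $u$ and $m$ are arbitrary.
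\end{remark}

\end{document}
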